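\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\TA}{\operatorname{TA}}
\newcommand{\cmcone}{\mbox{\rm CMC}-$1$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[CMC-1 surfaces of dual total curvature at most $4\pi$]{An elementary classification of mean curvature 1 surfaces in hyperbolic 3-space with dual total curvature at most $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rossman, Umehara and Yamada determined all complete surfaces of constant mean curvature $1$ in hyperbolic $3$-space whose dual total absolute curvature is at most $4\pi$. We derive their theorem directly from Bryant's representation formula and textbook function theory, without Huber's theorem, the Osserman inequality or the theory of regular ends. The key step shows, by Cauchy's estimate and Rad\'o's theorem, that the reciprocal of the Hopf differential is a quartic polynomial.
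\end{abstract}
\maketitle

The plane, Enneper's surface and the catenoid are the only complete minimal surfaces in $\R^3$ whose Gauss map has area at most $4\pi$ \cite{Osserman}. For surfaces of constant mean curvature $1$ (\cmcone) in hyperbolic $3$-space $H^3$, one can ask the same question about the hyperbolic Gauss map, whose area is called the dual total absolute curvature. The answer is the classification theorem of Rossman, Umehara and Yamada \cite[Theorem~3.1]{ruy}.

Their proof is a short count that rests on a substantial theory. The surface is compactified by the theorem of Huber and Osserman (\cite{Huber}, \cite[Theorem~9.1]{Osserman}). The Gauss map is extended to the ends by Picard's theorem, and the Hopf differential by \cite[Proposition~5]{Bryant}. The ends are counted with the Gauss--Bonnet formula and the estimate behind the hyperbolic Osserman inequality \cite[Lemma~3]{uy5}. Finally, the two-ended case is referred to the classification of genus zero surfaces with two regular ends \cite[Theorem~6.2]{uy1}.

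The proof given here uses none of these results. We first show that a nonconstant hyperbolic Gauss map is injective, so that the surface is a domain in the sphere. Completeness then forces the reciprocal of the Hopf differential to tend to zero at the boundary of this domain, and Rad\'o's theorem makes it a quartic polynomial. This one step gives the conformal type, the meromorphic extension and the total order of the poles. The quartic has no simple root, which leaves two differential equations with elementary solutions. Several of the devices are classical and are credited where they occur; we have not seen this use of Rad\'o's theorem elsewhere. The partial results of \cite{ruy} on dual total absolute curvature $8\pi$ are not treated.

Section~\ref{sec:summary} fixes the notation and states the two results that we quote. Section~\ref{sec:prelim} proves four lemmas, and Section~\ref{sec:class} deduces the classification.

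\section{Summary of the results}\label{sec:summary}

We use the model $H^3=\{AA^*\mid A\in\SL(2,\C)\}$ and the conventions of \cite{ruy}. The M\"obius action of a matrix $A$ on $S^2=\C\cup\{\infty\}$ is written $A\star z$. Throughout, $f\colon M\to H^3$ is a conformal \cmcone{} immersion of a connected Riemann surface with universal cover $\widetilde M$.

\begin{fact}[Bryant \cite{Bryant}]
There is a holomorphic immersion $F\colon\widetilde M\to\SL(2,\C)$ with $\det(F^{-1}dF)=0$ and $f=FF^*$, unique up to right multiplication by a constant in $\SU(2)$. The induced line element is $ds=\|F^{-1}dF\|$, where $\|\cdot\|$ is the operator norm.
\end{fact}

By uniqueness, each deck transformation $\tau$ satisfies
\begin{equation}\label{eq:mono}
 F\circ\tau=F\rho(\tau),\qquad \rho(\tau)\in\SU(2).
\end{equation}
Hence $\alpha=dF\,F^{-1}$ is defined on $M$. Both $\alpha$ and $F^{-1}dF$ are nilpotent and nowhere zero. Their kernels, as points of $S^2$, are the \emph{hyperbolic Gauss map} $G$ on $M$ and the \emph{secondary Gauss map} $g$ on $\widetilde M$, respectively. Where $G$ is finite,
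\begin{equation}\label{eq:alpha}
 \alpha=\begin{pmatrix}G\\1\end{pmatrix}(1,\,-G)\,\omega,\qquad
 ds^{\#}:=\|\alpha\|=(1+|G|^2)\,|\omega|,\qquad Q:=\omega\,dG,
\end{equation}
with $\omega$ a holomorphic $1$-form without zeros. Here $Q$ is the \emph{Hopf differential}, and $ds^{\#}$ is the line element of the \emph{dual} surface $f^{\#}=F^{-1}(F^{-1})^*$. The \emph{dual total absolute curvature} $\TA(f^{\#})$ is the area of $G$ in the unit sphere, counted with multiplicity.

For $A,B\in\SL(2,\C)$, the change $F\mapsto AFB^{-1}$ conjugates $\alpha$ by $A$ and $F^{-1}dF$ by $B$, and it multiplies $\omega$ by $(A_{21}G+A_{22})^2$. Its effect is therefore
\begin{equation}\label{eq:change}
 (G,g,Q)\longmapsto(A\star G,\,B\star g,\,Q).
\end{equation}
Thus we may apply any M\"obius transformation to $G$ by moving $f$ rigidly, and any rotation of $S^2$ to $g$ without changing $f$. It also follows that $Q$ is holomorphic on all of $M$ and vanishes only at the critical points of $G$.

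The second result that we quote is the following. A one-page proof is in \cite{Kaufman}.

\begin{fact}[Rad\'o \cite{Rado}]
A continuous function $P\colon\C\to\C$ that is holomorphic on $\{P\ne0\}$ is entire.
\end{fact}

Table~\ref{tab:class} shows the outcome, which is stated in full as Theorem~\ref{thm:main}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|l|}
\hline
$\TA(f^{\#})$ & $M$ & $(G,Q)$ & The surface\\
\hline\hline
$0$ & $\C$ & $(0,0)$ & Horosphere\\
\hline
$4\pi$ & $\C$ & $(z,\theta\,dz^2)$ & Enneper cousin duals\\
\hline
$4\pi$ & $\C\setminus\{0\}$ & $(z,\theta\,dz^2/z^2)$ & Catenoid cousins, possibly warped\\
\hline
\end{tabular}
\medskip
\caption{The complete surfaces with $\TA(f^{\#})\le4\pi$.}\label{tab:class}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Completeness of the dual metric}
The first lemma is due to Umehara--Yamada \cite{uy5} and Yu \cite{Yu}. We include the standard Gronwall argument.

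\begin{lemma}\label{lem:complete}
The metric $ds$ is complete if and only if $ds^{\#}$ is.
\end{lemma}

\begin{proof}
We have $\|dF\|\le\|F\|\,ds$ and $\|dF\|\le\|F\|\,ds^{\#}$. So $\log\|F\|$ is bounded along any path that has finite length in one of the two metrics. Since $\|F^{-1}\|=\|F\|$ in $\SL(2,\C)$, we also have $\|F\|^{-2}ds\le ds^{\#}\le\|F\|^2ds$. Hence the path has finite length in the other metric too.
\end{proof}

For the rest of this section, $f$ is complete. Then $ds^{\#}$ is complete, and it remains so after any rigid motion of $f$.

\subsection*{Injectivity of the hyperbolic Gauss map}
The next proof compares $ds^{\#}$ with a flat metric. The idea comes from Osserman's theorem that the Gauss map of a complete nonflat minimal surface omits at most a set of capacity zero \cite{Oss64}.

\begin{lemma}\label{lem:inj}
If $\TA(f^{\#})\le4\pi$, then $G$ is constant or injective.
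\end{lemma}

\begin{proof}
Suppose that $G$ is neither. Being an open map, it covers some nonempty open set at least twice. As its area is at most $4\pi$, the closed set of omitted values has positive area. After a rigid motion, $G$ omits $\infty$ and a compact set $E\subset\C$ of Lebesgue measure $|E|>0$. Put
\[
 h(w)=\frac1{|E|}\int_E\log|w-\zeta|^2\,dA(\zeta),\qquad
 v(w)=\log(1+|w|^2)-h(w).
\]
The function $v$ is continuous on $\C$ and tends to $0$ at $\infty$, so it is bounded. Outside $E$, the function $h$ is harmonic and $\Delta v>0$. Therefore the metric
\[
 e^{-v\circ G}\,ds^{\#}=e^{h\circ G}\,|\omega|
\]
is complete and flat, and it makes $\widetilde M$ a Euclidean plane. On this plane $v\circ G$ is bounded and subharmonic, hence constant by Liouville's theorem. But $\Delta(v\circ G)>0$ wherever $dG\ne0$, a contradiction.
\end{proof}

\subsection*{The reciprocal of the Hopf differential}
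When $G$ is injective, we identify $M$ with the domain $G(M)\subset S^2$ and write
\begin{equation}\label{eq:coord}
 G=z,\qquad \omega=q\,dz,\qquad Q=q\,dz^2.
\end{equation}
Then $Q$ has no zeros in $M$. A rigid motion now amounts to a M\"obius change of the coordinate $z$.

\begin{lemma}\label{lem:quartic}
If $G$ is injective, then $Q$ extends meromorphically to $S^2$ without zeros. Its poles are exactly the points of $S^2\setminus M$, and their orders add up to $4$.
\end{lemma}

\begin{proof}
Let $D$ be the open unit disc. Since $M$ is open, we may assume that it contains the compact set $K=S^2\setminus D$. Define $P\colon\C\to\C$ by $P=1/q$ on $M\cap\C$ and $P=0$ elsewhere.

Take $z_0\in M\cap D$, and let $R=R(z_0)$ be its $ds^{\#}$-distance from $K$. On $M\cap D$, the flat metric $|q\,dz|$ satisfies $ds^{\#}\le2|q\,dz|$. So a path in $M\cap D$ from $z_0$ of flat length at most $r<R/2$ stays in the closed $ds^{\#}$-ball of radius $2r$ about $z_0$. By completeness, this ball is a compact subset of $M\cap D$. Hence the exponential map of the flat metric at $z_0$ is defined on the disc of radius $R/2$. As an orientation-preserving local isometry, it is a holomorphic map $\varphi\colon\{|w|<R/2\}\to D$ with $\varphi(0)=z_0$ and $|q(\varphi)\varphi'|=1$. Cauchy's estimate gives
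\[
 |P(z_0)|=|\varphi'(0)|\le\frac{2}{R(z_0)}.
\]

Again by completeness, $R(z_0)\to\infty$ as $z_0$ approaches a point outside $M$. So $P$ is continuous on $\C$, and by Rad\'o's theorem it is entire. Since $Q$ is holomorphic and nonzero at $\infty\in M$, the quotient $P(z)/z^4$ has a finite nonzero limit there. Thus $Q=dz^2/P$, where $P$ is a polynomial of degree $4$ with zero set $S^2\setminus M$.
\end{proof}

\subsection*{The $\SU(2)$-monodromy condition}
The last lemma is a special case of \cite[Lemma~3]{uy5}; see \cite{ktuy} for a generalization proved with the theory of regular singularities. Here the familiar device of shrinking a loop is enough.

\begin{lemma}\label{lem:simple}
In Lemma~\ref{lem:quartic}, no pole of $Q$ is simple.
\end{lemma}

\begin{proof}
Suppose that there is a simple pole, and move it to $z=0$. By \eqref{eq:alpha}, $\alpha=N(z)\,dz/z$, where $N$ is holomorphic near $0$, $N(0)\ne0$ and $N(0)^2=0$. Along a small circle $z=re^{it}$, $0\le t\le2\pi$, we have
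\[
 \frac{dF}{dt}=iN(re^{it})\,F.
\]
Let $T_r=F|_{t=2\pi}\,(F|_{t=0})^{-1}$. By continuous dependence on the parameter $r$,
\[
 \lim_{r\to0}T_r=e^{2\pi iN(0)}=I+2\pi iN(0).
\]
By \eqref{eq:mono}, every $T_r$ is conjugate to one fixed $\rho\in\SU(2)$. The limit shows that $\rho$ has trace $2$, so $\rho=I$. Then $T_r=I$ for all small $r$, which contradicts $N(0)\ne0$.
\end{proof}

\section{The classification for $\TA(f^{\#})\le4\pi$}\label{sec:class}

\begin{theorem}[{\cite[Theorem~3.1]{ruy}}]\label{thm:main}
Let $f$ be a complete \cmcone{} immersion with $\TA(f^{\#})\le4\pi$. Up to congruence, $f$ is
\begin{enumerate}
\item a horosphere;
\item a dual of an Enneper cousin, with $M=\C$ and
\[
 (g,Q)=\bigl(A\star\tan(\sqrt\theta\,z),\ \theta\,dz^2\bigr)
 \qquad(\theta\in\C\setminus\{0\},\ A\in\SL(2,\C));
\]
\item a catenoid cousin, with $M=\C\setminus\{0\}$ and
\[
 (g,Q)=\Bigl(az^\mu,\ \frac{1-\mu^2}{4z^2}\,dz^2\Bigr)
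 \qquad(a>0,\ \mu>0,\ \mu\ne1);
\]
\item or a warped catenoid cousin, with $M=\C\setminus\{0\}$ and
\[
 (g,Q)=\Bigl(az^l+b,\ \frac{1-l^2}{4z^2}\,dz^2\Bigr)
 \qquad(a,b\in\C\setminus\{0\},\ l\in\Z,\ l\ge2).
\]
\end{enumerate}
In the last three cases $G=z$.
\end{theorem}

The matrix $A$ in (2) is not displayed in \cite{ruy}; see Remark~\ref{rem:A}.

\begin{proof}
If $G$ is constant, we may take $G=0$. Then \eqref{eq:alpha} gives $F=\left(\begin{smallmatrix}1&0\\w&1\end{smallmatrix}\right)F_0$, with $dw=\omega$ and $F_0$ constant. So $f$ maps into an orbit of the lower unipotent group, which is a horosphere. By completeness $f$ is a covering of this horosphere, hence a bijection onto it.

Otherwise $G$ is injective by Lemma~\ref{lem:inj}, and we use the notation \eqref{eq:coord}. Consider the row vector $u=(u_1,u_2)=(1,-z)F$. By \eqref{eq:alpha},
\begin{equation}\label{eq:ode}
 F'=q\begin{pmatrix}z\\1\end{pmatrix}u,\qquad u'=(0,-1)F,\qquad u''+qu=0.
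\end{equation}
The last equation is (E.0) of \cite{ruy} for $G=z$. Its solutions $u_1,u_2$ are independent because $F$ is invertible. Also $g=-u_2/u_1$, because $F'$ and $u$ have the same kernel. So $g$ is a M\"obius transform of the ratio of any two independent solutions.

By Lemmas~\ref{lem:quartic} and \ref{lem:simple}, $Q$ has either one pole of order $4$ or two poles of order $2$.

\subsection*{The case of one pole}
Move the pole to $\infty$. Then $M=\C$ and $q$ is a nonzero constant $\theta$. The solutions $\sin(\sqrt\theta\,z)$ and $\cos(\sqrt\theta\,z)$ give the data in (2). The lift $F^{-1}$ of $f^{\#}$ satisfies $F\,d(F^{-1})=-\alpha$, so $f^{\#}$ has the Weierstrass data $(z,-\theta\,dz)$ of Enneper's surface. By definition, it is an Enneper cousin.

\subsection*{The case of two poles}
Move the poles to $0$ and $\infty$. Then $M=\C\setminus\{0\}$ and
\[
 q=\frac{1-\mu^2}{4z^2}\qquad(\mu\in\C,\ \operatorname{Re}\mu\ge0,\ \mu\ne1).
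\]
We finish with the usual argument for spherical metrics with two cone points (compare \cite{Troyanov} and the type $\mathbf O(-2,-2)$ in \cite[Section~4]{ruy}).

A basis of solutions is $z^{(1\pm\mu)/2}$ if $\mu\ne0$, and $z^{1/2}$, $z^{1/2}\log z$ if $\mu=0$. Hence $g=A\star\psi$ for some $A\in\SL(2,\C)$, where $\psi=z^\mu$ or $\psi=\log z$, respectively. Rotating $A\star\infty$ to $\infty$, and then rotating about the axis through $0$ and $\infty$, we arrange that
\[
 g=a\psi+b\qquad(a>0,\ b\in\C).
\]
Continuation around the origin changes $g$ by the affine map
\[
 g\mapsto e^{2\pi i\mu}(g-b)+b\quad(\mu\ne0),\qquad
 g\mapsto g+2\pi ia\quad(\mu=0).
\]
By \eqref{eq:mono} and \eqref{eq:change}, this map is a rotation of $S^2$. As it fixes $\infty$, it is multiplication by a number of modulus $1$. Therefore $\mu$ is real and nonzero, and $b\,(1-e^{2\pi i\mu})=0$. If $b=0$, we have (3). If $b\ne0$, then $\mu$ is an integer $l\ge2$, and we have (4).
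\end{proof}

\begin{remark}\label{rem:exist}
All the data in (2)--(4) occur. Given $g$, let $u=(g')^{-1/2}(1,-g)$, and let $F$ have rows $u-zu'$ and $-u'$. Then $\det F=1$, \eqref{eq:ode} holds, and the monodromy of $F$ is diagonal and unitary. By the converse part of Bryant's theorem \cite{Bryant}, $FF^*$ is a \cmcone{} immersion of $M$, and it has $G=z$. It is complete by Lemma~\ref{lem:complete}, since $ds^{\#}=(1+|z|^2)|q\,dz|$ is complete.
\end{remark}

\begin{remark}\label{rem:A}
In case (2), the statement in \cite{ruy} shows only $g=\tan(\sqrt\theta\,z)$, while the proof there establishes $(G,Q)=(z,\theta\,dz^2)$, which is exactly our family (2). The matrix $A$ cannot be dropped. For $g=\tan(\sqrt\theta\,z)$, the metric
\[
 ds=(1+|g|^2)\,|Q/dg|=|\theta|^{1/2}\cosh\bigl(2\operatorname{Im}(\sqrt\theta\,z)\bigr)\,|dz|
\]
is invariant under a one-parameter group of translations. The member $g=e^z+1$, $\theta=-1/4$ of (2) has $ds=\lambda|dz|$, where $4\lambda=e^x+2e^{-x}+2\cos y$ and $z=x+iy$. Its curvature $-1/(4\lambda^4)$ attains its minimum at isolated points, so it is not isometric to any of the former surfaces.
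\end{remark}

\end{document}
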